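# The classification of unstable circulants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph or digraph Γ is unstable if Γ × 𝖪₂ has automorphisms other than those coming from its factors. We classify the nontrivially unstable circulant graphs and digraphs of every order: they are those satisfying one of three explicit conditions. This solves a problem going back to Wilson (2008), shows that the sufficient conditions of Hujdurović, Mitrović and Morris are also necessary, and proves a conjecture of Bychawski. The main tool is the tensor-lexicographic decomposition of arc-transitive circulants, in the form given by Li, Xia and Zhou.

## 1. Introduction

For a subset $S$ of a finite abelian group $H$, the Cayley digraph $\mathrm{Cay}(H,S)$ has vertex set $H$ and arcs $(x,x+s)$ with $s\in S$. It is a *circulant* if $H$ is cyclic. Loops are allowed, and simple graphs are the case $0\notin S=-S$. The words *connected* and *bipartite* refer to the underlying graph. A digraph is *twin-free* if no two distinct vertices have the same in- and out-neighbourhoods. For $\mathrm{Cay}(H,S)$ this means that $S+h\ne S$ for all $h\neq0$.

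Write $\mathsf K_m$ for the complete graph of order $m$. A digraph $\Gamma$ is *stable* if its tensor product with $\mathsf K_2$ satisfies
$$\mathrm{Aut}(\Gamma\times\mathsf K_2)=\mathrm{Aut}(\Gamma)\times\mathrm{Aut}(\mathsf K_2),$$
and *unstable* otherwise. It is *nontrivially unstable* if it is unstable, connected, non-bipartite and twin-free.

### Previous results

Wilson [15] gave four sufficient conditions for a circulant graph to be unstable, two of which were corrected in [12, 5]. He conjectured that they cover all nontrivially unstable circulants. Qin, Xia and Zhou [12] found a counterexample and posed the classification problem. Hujdurović, Mitrović and Morris [5] then gave three more general sufficient conditions. Zhang [16] reorganized these conditions and singled out the question of whether they are necessary.

The classification was known for circulant graphs in the following cases.

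- There are no nontrivially unstable examples that are arc-transitive (Qin, Xia and Zhou [12]) or of odd order (Fernandez and Hujdurović [3]; see also Morris [10]).
- Valency at most $7$ and order $2p$, with $p$ prime, were settled by Hujdurović, Mitrović and Morris [6, 5].
- Order $2p^e$, with $p$ an odd prime, was settled by Hujdurović and Kovács [4].
- Square-free order was settled by Bychawski [1], who also conjectured the answer for all orders congruent to $2$ modulo $4$.

The general problem is recorded as open in [2] (October 2026). Rao, Wang and Xia [13] treated arc-transitive and odd-order circulant digraphs, and posed the general problem for digraphs as their Problem 1.5.

### The new result

The *level* of $x\in\mathbb Z_n$ is the integer $e$ such that $2^e$ is the largest power of $2$ dividing the order of $x$. Let $O_e$ be the set of elements of level $e$. Thus $O_0$ is the subgroup of elements of odd order, and $O_1=O_0+n/2$ when $n$ is even.

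**Theorem 1.** *Let $\Gamma=\mathrm{Cay}(\mathbb Z_n,S)$ be a connected, non-bipartite, twin-free circulant graph or digraph. Then $\Gamma$ is unstable if and only if $n$ is even and at least one of the following holds.*

**(A)** *There are an odd prime $p\mid n$ and an integer $e\ge1$ with $2^e\mid n$ such that $(S\setminus O_e)+n/p=S\setminus O_e$.*

**(B)** *$\Gamma\cong\mathrm{Cay}(\mathbb Z_n,S+n/2)$.*

**(C)** *$4\mid n$ and $(S\setminus O_1)+\langle n/4\rangle\subseteq S\cup O_1$.*

For graphs, (A) and (C) are special cases of the hypothesis of [5, Theorem 3.2(2)], and (B) is the hypothesis of [5, Proposition 3.7]. What is new is their necessity for every $n$, for both graphs and digraphs. In particular, the conditions of [5] account for every nontrivially unstable circulant graph, and the third of them, [5, Proposition 3.12], is not needed.

None of our three conditions can be dropped. The graphs
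$$\mathrm{Cay}(\mathbb Z_{12},\{\pm1,\pm2,6\}),\qquad \mathrm{Cay}(\mathbb Z_{10},\{\pm1,\pm2\}),\qquad \mathrm{Cay}(\mathbb Z_8,\{\pm1,\pm3,4\})$$
satisfy only (A), only (B) and only (C), respectively.

**Corollary 2** (Bychawski's conjecture [1, Conjecture 1.6]). *Let $m>1$ be odd. A connected non-bipartite circulant $\mathrm{Cay}(\mathbb Z_{2m},S)$ is unstable if and only if $S\cap2\mathbb Z_{2m}$ is preserved by translation by some nonzero $h\in2\mathbb Z_{2m}$, or $\mathrm{Cay}(\mathbb Z_{2m},S)\cong\mathrm{Cay}(\mathbb Z_{2m},S+m)$.*

**Corollary 3.** *Given $S\subseteq\mathbb Z_n$, one can decide in time polynomial in $n$ whether $\mathrm{Cay}(\mathbb Z_n,S)$ is nontrivially unstable.*

### Method

Li, Xia and Zhou [9], building on Kovács [7] and Li [8], decompose a connected arc-transitive circulant into a normal circulant, complete graphs and an edgeless graph, and determine its automorphism group. The circulants in Theorem 1 need not be arc-transitive. However, an orbit of a permutation group on ordered pairs always defines an arc-transitive digraph, and we apply the decomposition to the components of such digraphs.

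The decomposition has two uses here. It turns an isomorphism that is known only on a subgroup into a global one (Lemma 7). It also forces automorphisms to act linearly on certain $2$-components (Proposition 11). The rest of the proof uses classical Schur ring methods, which were brought to this problem in [4].

## 2. Preliminaries

For a finite abelian group $K$ and a prime $p$, write $K=K_p\oplus K_{p'}$, where $K_p$ is the Sylow $p$-subgroup. Write $x=x_p+x_{p'}$ accordingly. Every subgroup containing $x$ contains $x_p$.

Throughout,
$$H=\mathbb Z_n,\qquad R=H\oplus\langle a\rangle\ \text{ with } a \text{ of order }2,\qquad \Gamma=\mathrm{Cay}(H,S).$$
When $n$ is even, put $b=n/2\in H$. We have $\Gamma\times\mathsf K_2=\mathrm{Cay}(R,S+a)$. Let $G$ be its automorphism group, and let $G_0$ be the stabilizer of $0$.

Call the orbits of $G_0$ on $R$ *basic sets*, and call their unions *invariant*. For $g\in G$ and $r\in R$,
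$$\text{the map }\ x\mapsto g(r+x)-g(r)\ \text{ belongs to }G_0. \tag{1}$$
Hence $X$ is invariant if and only if $G\le\mathrm{Aut}\,\mathrm{Cay}(R,X)$. In particular, $S+a$ is invariant, and $G$ permutes the cosets of every invariant subgroup.

We use the following classical facts of Schur and Wielandt [14, §§23–25]. Write $\underline X$ for the formal sum of the elements of $X$ in the group ring $\mathbb Z[R]$.

**(S1)** The elements of $\mathbb Z[R]$ whose coefficients are constant on basic sets form a subring. If $X,Y$ are invariant, then so are $-X$, $X+Y$, $\langle X\rangle$ and the subgroup $\mathrm{rad}(X)=\{r:X+r=X\}$. The function $r\mapsto|X\cap(X+r)|$ is constant on basic sets.

**(S2)** If $X$ is basic and $\gcd(l,|R|)=1$, then $lX$ is basic [14, Theorem 23.9].

We use this as follows. Fix a prime $p$. For $l$ prime to $p$, put $\theta_l(x)=lx_p+x_{p'}$. By the Chinese remainder theorem, $\theta_l$ is multiplication by an integer prime to $|R|$. So if $\theta_l$ maps one element of a basic set $X$ into $X$, then $\theta_l(X)=X$.

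**(S3)** If $X$ is invariant and $q$ is a power of a prime $p$, then the set
$$\{z\in R:\ p\nmid|\{x\in X:qx=z\}|\}$$
is invariant. This follows from (S1) by reducing $\underline X^{\,q}$ modulo $p$.

**(S4)** A primitive permutation group with a regular cyclic subgroup of composite order is $2$-transitive [14, Theorem 25.3].

If $X$ is basic, then $\mathrm{Cay}(\langle X\rangle,X)$ is connected and arc-transitive, since both $G_0$ and the translations by $\langle X\rangle$ act on it.

Let $T$ be the basic set containing $a$. The following criterion is standard; compare [3, 4].

**Lemma 4.** *If $T\ne\{a\}$, then $\Gamma$ is unstable. If $\Gamma$ is connected and non-bipartite, then $H$ is invariant and the converse holds.*

*Proof.* An element of $\mathrm{Aut}(\Gamma)\times\mathrm{Aut}(\mathsf K_2)$ that fixes $0$ also fixes $a$. This gives the first statement.

If $\Gamma$ is connected and non-bipartite, then $\Gamma\times\mathsf K_2$ is connected with bipartition $\{H,H+a\}$, so $H$ is invariant. If also $T=\{a\}$, then every $g\in G_0$ satisfies $g(x+a)=g(x)+a$ by (1), and so comes from an automorphism of $\Gamma$. Since $G$ is generated by $G_0$ and the translations, $\Gamma$ is stable. ∎

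## 3. Sufficiency

The constructions in this section are essentially those of [15, 5, 16]. We include them to cover digraphs.

**Proposition 5.** *If $n$ is even and $S\subseteq\mathbb Z_n$ satisfies (A), (B) or (C), then $\Gamma$ is unstable.*

*Proof.* In each case we find $g\in G_0$ that moves $a$.

(A) Choose $h\in H$ of order $2^e$, and put $K=\langle h+a\rangle+O_0$. Then $K\cap(H+a)=O_e+a$, so $a\notin K$. Also $n/p\in K$. Let $g$ add $n/p$ to each element of $K+a$ and fix all other elements of $R$.

An arc inside a coset of $K$ keeps its difference. An arc between distinct cosets has its difference in $(S\setminus O_e)+a$, and $g$ changes that difference by $0$ or $\pm n/p$. So $g\in G_0$, and $g(a)\ne a$.

(B) Choose an isomorphism $\varphi:\Gamma\to\mathrm{Cay}(H,S+b)$ with $\varphi(0)=0$. For $x\in H$ put $g(x)=\varphi(x)$ and $g(x+a)=\varphi(x)+b+a$. Then $g\in G_0$ and $g(a)=a+b$.

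(C) Put $Q=\langle n/4\rangle$ and $S'=S+b$. Then $(S'\setminus O_0)+Q\subseteq S'\cup O_0$. Let $\sigma$ be the transposition of $H_2$ that exchanges $b$ and $n/4$, and define a permutation of $H$ by $\varphi(x)=\sigma(x_2)+x_{2'}$.

We always have $\varphi(y)-\varphi(x)\in y-x+Q$. Moreover, $\varphi(y)-\varphi(x)\in O_0$ if and only if $y-x\in O_0$, and in that case the two differences are equal. Hence $\varphi\in\mathrm{Aut}\,\mathrm{Cay}(H,S')$.

For $x\in H$ put $g(x)=\varphi(x)$ and $g(x+a)=\varphi(x+b)+b+a$. If $y-x\in S$, then both $\varphi(y+b)-\varphi(x)$ and $\varphi(y)-\varphi(x+b)$ lie in $S'$. So $g\in G_0$, and $g(a)=n/4+b+a\ne a$. ∎

## 4. Arc-transitive circulants and a straightening lemma

We quote Theorems 1.1 and 1.3 of [9]. A circulant is *normal* if its automorphism group has a normal regular cyclic subgroup. Square brackets denote the lexicographic product.

**Theorem (Li, Xia and Zhou).** *Let $\Sigma=\mathrm{Cay}(K,X)$ be a connected arc-transitive digraph, with $K$ cyclic.*

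1. *There are a connected arc-transitive normal circulant $\Sigma_0$ of order $n_0$ (a single loop if $n_0=1$), integers $n_1,\dots,n_r\ge4$ with $r\geq 0$, and an integer $d\ge1$, such that $n_0,\dots,n_r$ are pairwise coprime and*
$$\Sigma\cong(\Sigma_0\times\mathsf K_{n_1}\times\dots\times\mathsf K_{n_r})[\overline{\mathsf K}_d],$$
$$\mathrm{Aut}(\Sigma)\cong \mathrm{Sym}(d)\wr\big(\mathrm{Aut}(\Sigma_0)\times\mathrm{Sym}(n_1)\times\dots\times\mathrm{Sym}(n_r)\big).$$
2. *If $\Sigma\cong\mathrm{Cay}(K,Y)$, then $Y=uX$ for some integer $u$ prime to $|K|$.*

We need this theorem in coordinates. Write $F^\#=F\setminus\{0\}$.

**Lemma 6.** *Let $\mathrm{Cay}(K,X)$ be connected and arc-transitive, with $K$ cyclic. There are a subgroup $M\le K$, a decomposition $K/M=F_0\oplus F_1\oplus\dots\oplus F_r$ into subgroups of pairwise coprime orders, and a subset $X_0\subseteq F_0$ with the following properties. Here $\rho:K\to F_0$ denotes the projection.*

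1. *$|F_j|\ge4$ for $j\ge1$, and $X$ is the full preimage of $X_0+F_1^\#+\dots+F_r^\#$.*
2. *Let $f:\mathrm{Cay}(K,X)\to\mathrm{Cay}(K,Y)$ be an isomorphism fixing $0$. Then there is an integer $l$ prime to $|K|$ such that $\rho(f(x))=l\rho(x)$ for all $x\in K$, and $Y$ is the full preimage of $lX_0+F_1^\#+\dots+F_r^\#$.*

*Proof.* In the notation of the quoted theorem, take $|M|=d$ and $|F_j|=n_j$. Write $\Sigma_0\cong\mathrm{Cay}(F_0,X_0)$, with the translations normal in the automorphism group. The full preimage of $X_0+F_1^\#+\dots+F_r^\#$ defines a circulant isomorphic to $\mathrm{Cay}(K,X)$. By part 2 of the theorem, this preimage equals $X$ after we multiply $X_0$ by a suitable unit. This proves 1.

Consider the permutations of $K$ that permute the cosets of $M$ and induce on $K/M$ an element of
$$\mathrm{Aut}\,\mathrm{Cay}(F_0,X_0)\times\mathrm{Sym}(F_1)\times\dots\times\mathrm{Sym}(F_r).$$
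They are automorphisms of $\mathrm{Cay}(K,X)$. Comparing orders with part 1 of the theorem shows that there are no others.

An automorphism of $\mathrm{Cay}(F_0,X_0)$ fixing $0$ normalizes the translations. It is therefore multiplication by a unit preserving $X_0$, and this unit lifts to a unit modulo $|K|$. This proves 2 when $Y=X$. In general $Y=uX$ for a unit $u$, and we apply the case just proved to $u^{-1}f$. ∎

For each prime $p\mid n$, fix a generator $w_p$ of $H_p$, and let $|H_p|=p^{k_p}$. Every $x\in H$ has a unique expansion
$$x=\sum_{p\mid n}\ \sum_{0\le i<k_p}x_{p,i}\,p^iw_p,\qquad 0\le x_{p,i}<p.$$

Let $\alpha$ be any permutation of $H$ fixing $0$. If $\alpha(p^iw_p)_p$ has the same order as $p^iw_p$, choose an integer $m_{p,i}$ prime to $p$ with
$$\alpha(p^iw_p)_p=m_{p,i}\,p^iw_p.$$
Otherwise put $m_{p,i}=1$. Define
$$\alpha^*(x)=\sum_{p,i}m_{p,i}\,x_{p,i}\,p^iw_p .$$
Looking at the first digit in which $x_p$ and $y_p$ differ, for each $p$, we see that
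$$\alpha^*(y)-\alpha^*(x)\ \text{ has the same order as }\ y-x. \tag{2}$$
In particular, $\alpha^*$ is a permutation of $H$.

Maps of this shape are the generalized multipliers used in Muzychuk's solution of the isomorphism problem for circulants [11]. The point of the next lemma is that $\alpha^*$ does not depend on $X$ or $Y$, while the hypothesis concerns only one connected component. The lemma takes the place of Bychawski's "replacement property", which is proved in [1] for subgroups whose order and index are coprime.

**Lemma 7 (straightening).** *Let $X,Y\subseteq H$. If $\alpha$ restricts to an isomorphism $\mathrm{Cay}(\langle X\rangle,X)\to\mathrm{Cay}(\langle Y\rangle,Y)$, then $\alpha^*$ is an isomorphism $\mathrm{Cay}(H,X)\to\mathrm{Cay}(H,Y)$.*

*Proof.* The subgroups $\langle X\rangle$ and $\langle Y\rangle$ have the same order, so they are the same subgroup $K$. Also $Y=\alpha(X)$. Since $|X|=|Y|$, it suffices to show that $\alpha^*$ maps arcs to arcs.

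*Reduction to the arc-transitive case.* The groups $A=\mathrm{Aut}\,\mathrm{Cay}(K,X)$ and $A'=\mathrm{Aut}\,\mathrm{Cay}(K,Y)$ contain the translations of $K$ and are conjugate by $\alpha|_K$. Let $X'\subseteq X$ be an orbit of the stabilizer $A_0$. Then $Y'=\alpha(X')$ is an orbit of $A'_0$.

The arc sets of $\mathrm{Cay}(K,X')$ and $\mathrm{Cay}(K,Y')$ are single orbits of $A$ and $A'$ on ordered pairs, and $\alpha$ maps the first onto the second. So $\alpha$ restricts to an isomorphism between the components of $0$, namely $\mathrm{Cay}(\langle X'\rangle,X')$ and $\mathrm{Cay}(\langle Y'\rangle,Y')$. These are arc-transitive. As $X$ is a union of such orbits $X'$, we may assume that $\mathrm{Cay}(K,X)$ is arc-transitive.

*The arc-transitive case.* Apply Lemma 6 with $f=\alpha|_K$. Let $x,y\in H$ with $z=y-x\in X$, and put $z^*=\alpha^*(y)-\alpha^*(x)$. By (2), $z^*$ is a unit multiple of $z$. Hence $z^*\in K$, and its image in $F_j$ is nonzero for each $j\ge1$. To obtain $z^*\in Y$, it remains to prove that $\rho(z^*)=l\rho(z)$. We check this at each prime $p$ dividing $|F_0|$.

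Write $w=w_p$, $K_p=\langle p^sw\rangle$ and $M_p=\langle p^tw\rangle$, where $s<t\le k_p$. The kernel of $\rho$ on $K_p$ is $M_p$. For $s\le i<t$, Lemma 6 therefore gives
$$\alpha(p^iw)_p\equiv lp^iw\pmod{M_p}.$$
Since $i<t$ and $p\nmid l$, the left side has the same order as $p^iw$. So, by the definition of $m_{p,i}$,
$$m_{p,i}\,p^iw\equiv lp^iw\pmod{M_p}.$$
This congruence also holds for $i\ge t$, when both sides lie in $M_p$. Finally, $z_p\in K_p$ implies that $x_{p,i}=y_{p,i}$ for $i<s$. Hence
$$z^*_p=\sum_{i\ge s}(y_{p,i}-x_{p,i})\,m_{p,i}\,p^iw\equiv lz_p\pmod{M_p},$$
as required. ∎

**In Sections 5–7, $\Gamma$ is nontrivially unstable.** By Lemma 4, $H$ is invariant and $\{a\}\subsetneq T\subseteq H+a$.

## 5. The case in which ⟨T⟩ is not a 2-group

For $n\equiv2\pmod4$, a result of the following kind was proved in [4].

**Proposition 8.** *If an odd prime $p$ divides $|\langle T\rangle|$, then $n$ is even and (A) holds.*

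*Proof.* The group $R_p=H_p$ is cyclic. Let $P=\langle n/p\rangle$. For a basic set $X$ and $y\in R_{p'}$, put
$$X(y)=\{u\in R_p:u+y\in X\}.$$

*Claim. If $p$ divides $|X(y)|$, then $X(y)+P=X(y)$.*

We may assume that $X(y)\neq\emptyset$. Let $p^j$ be the least order of an element of $X(y)$. By (S2), $\theta_l(X)=X$ for every $l$ prime to $p$ with $l\equiv1\pmod{p^j}$. So if $u\in X(y)$ has order $p^i$ with $i>\max(j,1)$, then
$$u+P=\{(1+cp^{i-1})u:0\le c<p\}\subseteq X(y).$$
The remaining elements of $X(y)$ therefore form a nonempty set $F$ of size divisible by $p$.

If $j\le1$, then $F\subseteq P$, so $F=P$. If $j\ge2$, then all elements of $F$ have order $p^j$. By (S2), $F$ is then a regular orbit of the group
$$\Lambda=\{l\in(\mathbb Z/p^j\mathbb Z)^\times:\theta_l(X)=X\}.$$
So $p$ divides $|\Lambda|$. Since $p$ is odd, $(\mathbb Z/p^j\mathbb Z)^\times$ has a unique subgroup of order $p$, consisting of the residues $1+cp^{j-1}$. This subgroup lies in $\Lambda$, so $F+P=F$. The claim follows.

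Let $N$ be the sum of all invariant subgroups of order prime to $p$. It is an invariant subgroup of $R_{p'}$. Put $K=R_p+N$. If $a\in K$, then $a\in N$ and $\langle T\rangle\le N$, contrary to the hypothesis. So $a\notin K$.

Let $X$ be basic, and let $q=|R_p|$. By (S3), the set
$$\{qy:\ y\in R_{p'},\ p\nmid|X(y)|\}$$
is invariant. It generates an invariant subgroup of $R_{p'}$, so it lies in $N$. Since $\langle qy\rangle=\langle y\rangle$, it follows that $p$ divides $|X(y)|$ whenever $y\notin N$. By the claim, $X\setminus K$ is a union of cosets of $P$. Consequently
$$(S+a)\setminus K\ \text{ is a union of cosets of }P. \tag{3}$$

As $\Gamma$ is twin-free, (3) shows that $K$ meets $H+a$. If $s\in H$ and $s+a\in K$, then $s_2+a\in K$, so $s_2\ne0$. Suppose also that $t+a\in K$, where $t\in H$ has smaller level than $s$. Then $t_2\in\langle2(s_2+a)\rangle\le K$ and $t_2+a\in K$. This gives $a\in K$, a contradiction.

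Hence $n$ is even and $K\cap(H+a)\subseteq O_e+a$ for a single level $e\ge1$. Since $O_e+P=O_e$, statement (3) gives (A). ∎

If $\langle T\rangle$ is a $2$-group, then $\langle T\rangle\cap H$ is a nontrivial $2$-group. So $n$ is even in all the remaining cases as well.

## 6. The case T = {a, a + b}

**Proposition 9.** *If $T=\{a,a+b\}$, then (B) holds.*

*Proof.* The subgroup $\langle T\rangle\cap H=\{0,b\}$ is invariant, and hence so is $\{b\}$. Following [1], split $S$ into
$$S^+=S\cap(S+b)\quad\text{and}\quad S^-=S\setminus S^+.$$
By (S1), the sets $S^++a$ and $S^-+a$ are invariant. Also $S^++b=S^+$ and $S^-\cap(S^-+b)=\emptyset$.

Choose $g\in G_0$ with $g(a)=a+b$, and let $\alpha=g|_H$. By (1),
$$g(x+a)=\alpha(x)+a+\omega(x)\qquad(x\in H)$$
for some function $\omega:H\to\{0,b\}$ with $\omega(0)=b$. Let $\varepsilon\in\{+,-\}$ and $y-x\in S^\varepsilon$. Applying $g$ to the arcs $(x,y+a)$ and $(x+a,y)$ gives
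$$\alpha(y)-\alpha(x)+\omega(y)\in S^\varepsilon,\qquad \alpha(y)-\alpha(x)+\omega(x)\in S^\varepsilon. \tag{4}$$

For $\varepsilon=+$, this shows that $\alpha$ is an automorphism of $\mathrm{Cay}(H,S^+)$. It therefore restricts to an automorphism of the component of $0$.

For $\varepsilon=-$, the two elements in (4) cannot differ by $b$, so $\omega(x)=\omega(y)$. Thus $\omega$ equals $b$ on all of $\langle S^-\rangle$. By (4) and the injectivity of $\alpha$,
$$\alpha(x+S^-)=\alpha(x)+(S^-+b)\qquad\text{for all }x\in\langle S^-\rangle.$$
Iterating from $x=0$ shows that $\alpha$ maps $\langle S^-\rangle$ onto $\langle S^-+b\rangle$. So $\alpha$ restricts to an isomorphism
$$\mathrm{Cay}(\langle S^-\rangle,S^-)\to\mathrm{Cay}(\langle S^-+b\rangle,S^-+b).$$

Now apply Lemma 7 twice. The single permutation $\alpha^*$ maps $\mathrm{Cay}(H,S^+)$ onto itself and $\mathrm{Cay}(H,S^-)$ onto $\mathrm{Cay}(H,S^-+b)$. Since $S+b=S^+\cup(S^-+b)$, this proves (B). ∎

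## 7. The remaining case

In this section, $\langle T\rangle$ is a $2$-group and $T\not\subseteq E$, where $E=\langle a,b\rangle$. An invariant subgroup that contains $a$ contains $\langle T\rangle$. Therefore
$$\text{no invariant subgroup contains }a\text{ and has its Sylow 2-subgroup inside }E. \tag{5}$$

The group $\langle T\rangle\cap H$ is a nontrivial invariant subgroup of the cyclic group $H_2$. Let $L$ be the smallest nontrivial invariant subgroup of $H_2$. By minimality,
$$\text{every invariant subgroup containing }b\text{ contains }L. \tag{6}$$

Call an element $y$ of a set $Y\subseteq R$ *unpaired* in $Y$ if $y+b\notin Y$, and *paired* otherwise.

**Lemma 10.** *Let $X=Y+a$ be a basic set with $Y\subseteq H$ and $Y+b\ne Y$. Let $e$ be the least level of an element of $Y$.*

1. *Every unpaired element of $Y$ has level at most $\max(e,1)$.*
2. *If $e\ge2$, then the set of unpaired elements of $Y$ is $Y\cap O_e$, and each coset of $H_2$ contains at most two of them.*

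*Proof.* Use (S2) with $p=2$. We have $\theta_l(X)=X$ for every odd $l\equiv1\pmod{2^e}$. If $y\in H$ has level $i\ge2$, then
$$\theta_{1+2^{i-1}}(y+a)=y+b+a.$$
This proves 1.

Now let $e\ge2$, and put $\Lambda=\{l\in(\mathbb Z/2^e\mathbb Z)^\times:\theta_l(X)=X\}$. If $1+2^{e-1}\in\Lambda$, then every element of $Y\cap O_e$ is paired. Together with 1, this gives $Y+b=Y$, a contradiction. So $1+2^{e-1}\notin\Lambda$, and by (S2) no element of $Y\cap O_e$ is paired.

The residues congruent to $1$ modulo $4$ form a cyclic subgroup of index $2$ in $(\mathbb Z/2^e\mathbb Z)^\times$. Each of its nontrivial subgroups contains $1+2^{e-1}$. Hence it meets $\Lambda$ trivially, and $|\Lambda|\le2$. By (S2), the elements of $Y\cap O_e$ in any one coset of $H_2$ lie in a single $\Lambda$-orbit. ∎

**Proposition 11.** *If $|L|=2$, then (B) holds.*

*Proof.* Here $\{b\}$ is invariant, so by (1) the group $G$ commutes with translation by $b$. Thus $X+b$ is basic whenever $X$ is. Call a basic set $X\subseteq H+a$ *exceptional* if $X+b\ne X$. In that case $X\cap(X+b)=\emptyset$, so all elements of $X$ are unpaired.

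*Step 1: each exceptional set lies in $O_e+a$ for some $e\ge2$.*

By Lemma 10(1), the only alternative is $X\subseteq(O_0\cup O_1)+a$. In that case the $2$-component of each element of $X$ is $a$ or $a+b$. The invariant subgroup $\langle X\rangle+L$ then has Sylow $2$-subgroup $E$, contradicting (5).

*Step 2: let $X\subseteq O_e+a$ be exceptional, and let $h\in H$ have order $2^e$. For each $f\in G_0$ there is an odd integer $l$ such that*
$$f(x)_2=lx\qquad\text{for all }x\in\langle h+a\rangle. \tag{7}$$

The $2$-component of each element of $X$ is an odd multiple of $h+a$. So $K=\langle X\rangle$ is cyclic, with Sylow $2$-subgroup $\langle h+a\rangle$. It contains $b$ because $e\ge2$. Apply Lemma 6 to the connected arc-transitive circulant $\mathrm{Cay}(K,X)$.

Since $X+M=X$, we have $b\notin M$, so $|M|$ is odd. Suppose that $|F_j|$ is even for some $j\ge1$. Then $F_j$ contains the image $\bar b$ of $b$. As $|F_j|\ge4$, the set $F_j^\#$ contains two elements differing by $\bar b$. This gives $X\cap(X+b)\ne\emptyset$, a contradiction.

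Hence $\rho$ is injective on the Sylow $2$-subgroup of $K$. The map $f$ restricts to an automorphism of $\mathrm{Cay}(K,X)$. Taking $2$-components in the identity $\rho(f(x))=l\rho(x)$ gives (7).

*Step 3: the level $e$ is the same for all exceptional sets.*

Suppose that levels $e>e'\ge2$ both occur. Choose $h,v\in H$ of orders $2^e$ and $2^{e'}$, respectively, and let $g\in G_0$. Since $v\in\langle2h\rangle\le\langle h+a\rangle$, Step 2 gives an odd $l$ with
$$g(v)_2=lv,\qquad g(-v)_2=-lv.$$
By (1), the map $f(x)=g(x-v)-g(-v)$ lies in $G_0$. By Step 2 for the level $e'$, there is an odd $l'$ such that $f(x)_2=l'x$ on $\langle v+a\rangle$. Taking $x=2v$ and $x=v+a$ gives, respectively,
$$2lv=2l'v,\qquad g(a)_2+lv=l'v+a.$$
The first equation says that $(l'-l)v\in\{0,b\}$. The second then gives $g(a)_2\in\{a,a+b\}$. Since $g(a)\in T\subseteq R_2$, we have $g(a)=g(a)_2$. As $g\in G_0$ was arbitrary, $T\subseteq E$, a contradiction.

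*Step 4: construction of the isomorphism.*

As $\Gamma$ is twin-free, an exceptional set exists. By Steps 1 and 3, there is a level $e\ge2$ such that
$$(S\setminus O_e)+b=S\setminus O_e.$$
This implies (B), as observed in [16]. To see it, put $J=O_0\cup\dots\cup O_e$. This is a subgroup, $2J$ has index $2$ in it, $J\setminus2J=O_e$, and $b\in2J$. In each coset of $J$ in $H$, choose one of its two cosets of $2J$. Let $\varphi$ add $b$ to the elements of the chosen cosets and fix all other elements.

Then $\varphi$ is a permutation of $H$. The difference $\varphi(y)-\varphi(x)$ is always $y-x$ or $y-x+b$, and it is $y-x+b$ when $y-x\in O_e$. So $\varphi$ is an isomorphism $\Gamma\to\mathrm{Cay}(H,S+b)$. ∎

**Proposition 12.** *If $|L|\ge4$, then (C) holds.*

*Proof.* We have $4\mid n$ and $\langle n/4\rangle\le L$. Since $S+a$ is a union of basic sets, it suffices to show that every basic set $X=Y+a$ with $Y\subseteq H$ satisfies
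$$Y\subseteq O_1\quad\text{or}\quad Y+L\subseteq Y\cup O_1. \tag{8}$$
If $Y+b=Y$, then (6) applied to $\mathrm{rad}(X)$ gives $Y+L=Y$. So assume that $Y+b\ne Y$, and let $e$ be the least level in $Y$.

*Step 1: $L\setminus\{0\}$ is a basic set.*

The setwise stabilizer of $L$ in $G$ contains $G_0$ and the translations by $L$. A block of its action on $L$ that contains $0$ is therefore an invariant subgroup of $L$. By the minimality of $L$, this action is primitive. By (S4) it is $2$-transitive, which proves the assertion.

*Step 2: $e\le1$.*

For an invariant set $W$ contained in $H$ or in $H+a$, put
$$D(W)=\{2w:\ w\text{ is unpaired in }W\}.$$
Two elements of $W$ have the same double exactly when they differ by $0$ or $b$. So $D(W)$ is invariant, by (S3) with $q=2$.

Call a set *thin* if it is a nonempty subset of some $O_i$ with $i\ge1$ and has at most two elements in each coset of $H_2$. We claim that no thin set is invariant. Otherwise, choose an invariant thin set $Z\subseteq O_i$ with $i$ least.

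If $i=1$, then $\langle Z\rangle$ has Sylow $2$-subgroup $\langle b\rangle$, contradicting (6). So $i\ge2$. If $Z+b=Z$, then $Z+L=Z$ by (6), which is impossible because $Z$ is thin and $|L|\ge4$. Hence $D(Z)$ is nonempty. It lies in $O_{i-1}$, and it is thin because doubling permutes the cosets of $H_2$ in $H$. This contradicts the choice of $i$ and proves the claim.

If $e\ge2$, then Lemma 10(2) shows that the invariant set $D(X)=2(Y\cap O_e)$ is thin. Hence $e\le1$.

*Step 3: counting in cosets of $L$.*

The group $G_0$ is transitive on $X$ and permutes the cosets of $L$. So all cosets of $L$ that meet $Y$ meet it in the same number $\lambda$ of elements. Let $t$ be the number of these cosets.

By Step 2 and Lemma 10(1), every unpaired element of $Y$ lies in $O_0\cup O_1$. A coset of $L$ meets $O_0\cup O_1$ either in the empty set or in a pair $\{y,y+b\}$. So each coset of $L$ contains at most one unpaired element of $Y$. Some coset contains one, and hence $\lambda$ is odd. It follows that each of the $t$ cosets contains exactly one unpaired element.

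Put $c(u)=|X\cap(X+u)|$. We obtain
$$c(b)=t(\lambda-1),\qquad \sum_{u\in L\setminus\{0\}}c(u)=t\lambda(\lambda-1).$$
By Step 1 and (S1), $c$ is constant on $L\setminus\{0\}$. Therefore $(|L|-1)(\lambda-1)=\lambda(\lambda-1)$, so $\lambda=1$ or $\lambda=|L|-1$.

Define
$$W=\begin{cases}X&\text{if }\lambda=1,\\ (X+L)\setminus X&\text{if }\lambda=|L|-1.\end{cases}$$
This set is invariant. As $y$ runs over the unpaired elements of $Y$, it consists of the elements $y+a$ in the first case and $y+b+a$ in the second. In both cases $W\subseteq(O_0\cup O_1)+a$, so the Sylow $2$-subgroup of $\langle W\rangle$ lies in $E$.

By (5), $a\notin\langle W\rangle$. Every element of $O_0+a$ has $2$-component $a$, so $W\subseteq O_1+a$. This is exactly (8). ∎

## 8. Proofs of the main results

**Proof of Theorem 1.** Sufficiency is Proposition 5. Conversely, let $\Gamma$ be unstable. Then $\{a\}\subsetneq T\subseteq H+a$ by Lemma 4.

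If $\langle T\rangle$ is not a $2$-group, then $n$ is even and (A) holds by Proposition 8.

If $\langle T\rangle$ is a $2$-group, then $n$ is even. When $T\subseteq\langle a,b\rangle$, we have $T=\{a,a+b\}$, and (B) holds by Proposition 9. Otherwise (B) or (C) holds by Propositions 11 and 12. ∎

**Proof of Corollary 2.** For $n=2m$ with $m$ odd, condition (C) does not apply, the only positive level is $1$, and $S\setminus O_1=S\cap2\mathbb Z_n$. Every nonzero element of $2\mathbb Z_n$ has a multiple of odd prime order. So the two conditions of the corollary are precisely (A) and (B).

They are sufficient by Proposition 5, which does not assume that $\Gamma$ is twin-free. They are necessary for twin-free $\Gamma$ by Theorem 1. If $\Gamma$ is not twin-free, then $S+n/p=S$ for some prime $p\mid n$. This gives (A) if $p$ is odd, and (B) if $p=2$. ∎

**Proof of Corollary 3.** Connectivity, bipartiteness, twin-freeness, (A) and (C) can be checked directly in polynomial time. Condition (B) asks whether two given circulants are isomorphic, which can be decided in polynomial time by Muzychuk's theorem [11]. ∎
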